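\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\ess}{\operatorname{spec}_{\mathrm{ess}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\title{Landau Levels of the Dunkl--Pauli Equation for Arbitrary Reflection Groups and Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dunkl--Pauli equation in a uniform magnetic field $F$ for every finite reflection group, in every dimension and for every gyromagnetic factor $g$. Earlier solutions concern the group $\mathbb{Z}_2\times\mathbb{Z}_2$ in the plane and rest on separation of variables. Using phase-space localization instead, we prove that the essential spectrum is the union, over $v\neq0$, of the spectra of the systems that keep only the mirrors containing both $v$ and $Fv$. For isotropic fields in even dimension, an $\mathfrak{su}(1,1)$ symmetry gives a complete eigenbasis and coherent states, and we prove that the spectrum is countable. For these fields at $g=2$, the lowest Landau level stays exactly at zero, is infinitely degenerate, and is separated from the rest of the spectrum by a gap. In the plane we obtain all levels in closed form for every dihedral group, which corrects the published parity-sector spectrum. In four dimensions we find the essential spectrum explicitly and show that the gap can be an arbitrarily small fraction of the cyclotron energy.
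\end{abstract}

\noindent\textbf{Keywords:} Dunkl--Pauli equation; reflection groups; Landau levels; essential spectrum; $\mathfrak{su}(1,1)$ algebra; coherent states.

\section{Introduction}
Reflection operators entered quantum kinematics with the work of Wigner \cite{Wigner} and Yang \cite{Yang} on the oscillator commutation relations. Dunkl \cite{Dunkl89} later attached commuting differential--difference operators to every finite reflection group. These operators come with a Fourier transform, an intertwining map and a Fock space \cite{Dunkl91,deJeu,Rosler98,Rosler}, so they can serve as momenta in a deformed quantum mechanics.

Physical applications have concentrated on coordinate reflections, for which variables separate. Examples are the planar oscillator \cite{Genest}, scalar particles in a magnetic field \cite{Mota,Ballesteros,MotaNC} and the Klein--Gordon equation in higher dimensions \cite{KG}. For spin $1/2$, the planar Dunkl--Pauli equation was introduced in \cite{Bouguerne}, and time-dependent and Aharonov--Bohm variants followed \cite{Benchikha,Tedjani}. Salazar Ram\'irez, L\"utf\"uo\u{g}lu and Bouguerne \cite{SLB} constructed its radial $\mathfrak{su}(1,1)$ generators and coherent states. They left two questions open: the extension to irreducible reflection groups, and the extension to higher dimensions.

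On the algebraic side, the radial $\mathfrak{sl}_2$ triple exists for every reflection group \cite{Heckman}. Ciubotaru, De Bie, De Martino and Oste \cite{CDDO} showed that a complex structure enlarges it to $\mathfrak{u}(1,1)$ and $\mathfrak{u}(2|1)$, and they decomposed the dihedral case. These symmetries reduce a magnetic problem to infinitely many matrices, whose sizes are unbounded above two dimensions. They do not say where the eigenvalues accumulate or whether any Landau gap remains. To our knowledge these spectral questions have not been answered.

In this work we address both questions of \cite{SLB}. Our main result, Theorem~\ref{T:ess}, determines the essential spectrum for any group, dimension, uniform field and $g$-factor in terms of smaller root systems. For isotropic fields it implies that the spectrum is countable and that, at $g=2$, there is a gap above the zero modes (Theorem~\ref{T:gap}). This gap need not be comparable to the cyclotron energy (Theorem~\ref{T:four}). We also solve the planar problem for all dihedral groups (Theorem~\ref{T:plane}). Even for $\mathbb{Z}_2\times\mathbb{Z}_2$ the levels differ from those of \cite{Bouguerne,SLB}, and we identify the cause.

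Describing an essential spectrum by operators at infinity is a classical idea \cite{HM,GI,LS}, and our removal of distant mirrors is a Hilbert-space analogue of the parabolic restriction of Bezrukavnikov and Etingof \cite{BE}. Here the Hamiltonian is nonlocal and is not invariant under the reflection group, and mirrors have to be removed in position space and in momentum space successively.

Sec.~2 sets up the equation. Sec.~3 derives the essential spectrum. Sec.~4 treats isotropic fields, Sec.~5 works out dimensions two and four, and Sec.~6 concludes. The Appendix proves self-adjointness and two cutoff estimates.

\section{A Review of Dunkl Operators and the Dunkl--Pauli Equation}
Let $R\subset\R^d$ be a reduced root system with $|\alpha|^2=2$ and positive part $R_+$. It may be empty and need not span $\R^d$. The reflections $s_\alpha x=x-\ip{\alpha}{x}\alpha$ in the mirrors $\alpha^\perp$ generate a finite group $W$. Fix $W$-invariant parameters $\nu_\alpha\ge0$ and put
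\[
D_\xi=\partial_\xi+\sum_{\alpha\in R_+}\nu_\alpha\frac{\ip{\alpha}{\xi}}{\ip{\alpha}{x}}(1-s_\alpha),
\qquad \gamma=\sum_{\alpha\in R_+}\nu_\alpha,\qquad \Omega=\sum_{\alpha\in R_+}\nu_\alpha s_\alpha .
\]
We write $D_j=D_{e_j}$, $p_j=-iD_j$, $\Delta=\sum D_j^2$, $r=|x|$, $\mathcal{E}=\sum x_j\partial_j$, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The Hilbert space is $\HH_R=L^2(\R^d,w_R\,dx)$, with $w_R=\prod_{\alpha\in R_+}|\ip{\alpha}{x}|^{2\nu_\alpha}$. The definition gives $\sum x_jD_j=\mathcal{E}+\gamma-\Omega$ and, for a smooth multiplier $h$,
\begin{equation}\label{leib}
[D_\xi,h]=\partial_\xi h+\sum_{\alpha\in R_+}\nu_\alpha\ip{\alpha}{\xi}\frac{h(x)-h(s_\alpha x)}{\ip{\alpha}{x}}\,s_\alpha .
\end{equation}
In particular, $\|[D_\xi,h]\|\le C|\xi|\sup|\nabla h|$. We use four standard facts \cite{Dunkl89,Dunkl91,deJeu,Rosler98,Rosler}.

\begin{itemize}
\item[(D1)] The $D_\xi$ commute, preserve the Schwartz space $\mathscr{S}$, and are skew-symmetric on it. Moreover, $s_\alpha D_\xi s_\alpha=D_{s_\alpha\xi}$ and $[\Delta,x_j]=2D_j$.
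\item[(D2)] The Dunkl transform $\mathscr{F}_R$ is unitary on $\HH_R$, maps $\mathscr{S}$ onto itself and commutes with $W$. It satisfies $\mathscr{F}_Rp_j=x_j\mathscr{F}_R$ and $\mathscr{F}_Rx_j=-p_j\mathscr{F}_R$. We set $\psi(p)=\mathscr{F}_R^{-1}\psi(x)\mathscr{F}_R$.
\item[(D3)] There is a real, degree-preserving linear bijection $V_\nu$ of the polynomials that commutes with $W$ and satisfies $D_\xi V_\nu=V_\nu\partial_\xi$.
\item[(D4)] The form $[f,h]=(\bar f(D)h)(0)$ is a scalar product on polynomials, for which $D_j$ is adjoint to $x_j$. The homogeneous polynomials of degree $N$ decompose orthogonally as $\mathcal{P}_N=\bigoplus_j r^{2j}\mathcal{H}_{N-2j}$, where $\mathcal{H}_N=\mathcal{P}_N\cap\ker\Delta$. For $\omega>0$ and a suitable constant, the map
\[
\mathscr{B}f=\text{const}\cdot(e^{-\Delta/2}f)(\sqrt{\omega}\,x)\,e^{-\omega r^2/4}
\]
is an isometry with dense range in $\HH_R$. It commutes with $W$, and it turns $D_j$ and $x_j$ into $a_j=\omega^{-1/2}(D_j+\frac\omega2x_j)$ and $a_j^\dagger$. For $Y\in\mathcal{H}_N$,
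\[
e^{-\Delta/2}(r^{2j}Y)=(-2)^j j!\,L_j^{(N+\gamma+d/2-1)}(r^2/2)\,Y .
\]
\end{itemize}
In particular, the oscillator $p^2+r^2$ has compact resolvent.

We take $\hbar=m=1$ and absorb the charge into the field, which is a real antisymmetric matrix $F$. As in \cite{Bouguerne,SLB} we use the symmetric gauge, $\pi_j=p_j-\frac12(Fx)_j$. This choice is part of the model; other couplings are discussed in \cite{Junker}. Let $\sigma_1,\dots,\sigma_d$ be Hermitian matrices on an irreducible spinor space $S$ with $\{\sigma_j,\sigma_l\}=2\delta_{jl}$, and put $\sigma(\xi)=\sum\xi_j\sigma_j$. Equation~\eqref{leib} gives
\[
[\pi_j,\pi_l]=i\ip{Fe_j}{e_l}+\frac i2\sum_{\alpha\in R_+}\nu_\alpha\bigl(\alpha_j(F\alpha)_l-\alpha_l(F\alpha)_j\bigr)s_\alpha .
\]
Hence $(\sigma\cdot\pi)^2=\pi^2+Z$, with the Zeeman term
\begin{equation}\label{Z}
Z=\frac i2\sum_j\sigma_j\,\sigma(Fe_j)+\frac i2\sum_{\alpha\in R_+}\nu_\alpha\,\sigma(\alpha)\sigma(F\alpha)\,s_\alpha .
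\end{equation}
The Dunkl--Pauli Hamiltonian with gyromagnetic factor $g\in\R$ is
\begin{equation}\label{H}
H=\tfrac12\pi^2+\tfrac g4Z .
\end{equation}
For $g=2$ it equals $\frac12(\sigma\cdot\pi)^2\ge0$, and for $g=0$ it is the spinless Landau Hamiltonian. In the plane with cyclotron frequency $\omega$ one has $Z=-\omega\sigma_3(1+\Omega)$, so for $W=\mathbb{Z}_2\times\mathbb{Z}_2$ we recover the Hamiltonian of \cite{Bouguerne,SLB}.

\section{Phase-space localization and essential spectrum: Case of an arbitrary uniform field}
This section uses only the structure
\begin{equation}\label{class}
H=\tfrac12\pi^2+M_0+\sum_{\alpha\in R_+}M_\alpha s_\alpha ,\qquad M_\alpha=0\ \text{ whenever }F\alpha=0,
\end{equation}
where $M_0$ and $M_\alpha=M_{-\alpha}$ are Hermitian matrices on some finite-dimensional space. By \eqref{Z}, the operator \eqref{H} has this form. Every such operator is essentially self-adjoint on vector-valued Schwartz functions (see Appendix).

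A state of bounded energy located near a distant point $tv$ has momentum close to $tFv/2$. This suggests that it feels only the mirrors through both points. For $v\ne0$ we therefore define
\begin{equation}\label{Rv}
R_v=\{\alpha\in R:\ \ip{\alpha}{v}=\ip{\alpha}{Fv}=0\}.
\end{equation}
Let $H_v$ be the operator \eqref{class} on the same $\R^d$, with $R$ replaced by $R_v$ in the weight, in the momenta and in the sum. Only finitely many different operators $H_v$ occur.

Put $\|u\|_1^2=\|u\|^2+\sum\|\pi_ju\|^2$ and $\mu=1+\|M_0\|+\sum\|M_\alpha\|$. Since $H+\mu\ge\frac12\pi^2+1$,
\begin{equation}\label{graph}
\|u\|_1\le2\|(H+\mu)u\| ,
\end{equation}
and the same holds for $H_v$ with its own momenta. We write $G=(H+\mu)^{-1}$ and $G_v=(H_v+\mu)^{-1}$. Throughout, $t\ge1$ and constants are independent of $t$. The following two estimates hold for every root system and are proved in the Appendix.

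\begin{lemma}\label{L:cut}
Let $A$ be a real $d\times d$ matrix and $\psi\in C_c^\infty(\R^d)$. For $f\in\mathscr{S}$,
\[
\|\psi(p/t)f-\psi(Ax/t)f\|\le\frac Ct\Bigl(\|f\|+\sum_j\|(p_j-(Ax)_j)f\|\Bigr).
\]
\end{lemma}

\begin{lemma}\label{L:mirror}
Let $a\in\R^d$ and $R'=R\cap a^\perp$, and let $p'$ be the momentum of $R'$. Let $\chi\in C_c^\infty(\R^d)$, $0\le\chi\le1$, be radial about $a$, with support disjoint from the mirrors of $R\setminus R'$. Define $X_t:\HH_R\to\HH_{R'}$ by
\[
X_tf=\chi(x/t)\,(w_R/w_{R'})^{1/2}f .
\]
Then $X_t$ and $X_t^*$ preserve $\mathscr{S}$ and commute with each $x_j$ and with $s_\alpha$ for $\alpha\in R'$. Moreover,
\[
\|X_tf\|=\|\chi(x/t)f\|,\qquad \|X_t^*h\|=\|\chi(x/t)h\|,\qquad \|p_j'X_t-X_tp_j\|\le C/t .
\]
\end{lemma}

\subsection{Removal of mirrors in position and momentum space}
Fix $v\neq0$, and put $b=Fv/2$ and $R'=R\cap v^\perp$. Then $R_v=R'\cap b^\perp$. Let
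\[
R^*=\{\alpha\in R\setminus R_v:\ F\alpha\ne0\},\qquad A_\alpha=\tfrac12s_\alpha Fs_\alpha .
\]
For $\alpha\in R^*$ we have $A_\alpha v\ne b$. Indeed, equality means $\ip{\alpha}{v}F\alpha=\ip{\alpha}{Fv}\alpha$. As $\alpha$ and $F\alpha$ are nonzero and orthogonal, this would force $\alpha\in R_v$.

We choose two smooth, compactly supported cutoffs with values in $[0,1]$. First take $\psi$ radial about $b$ and equal to $1$ near $b$. Its support is to avoid the mirrors of $R'\setminus R_v$ and the points $A_\alpha v$, $\alpha\in R^*$. Next take $\chi$ radial about $v$ and equal to $1$ near $v$. Its support is to avoid the origin and the mirrors of $R\setminus R'$, and to be so small that
\begin{equation}\label{supp}
\psi(Fx/2)=1,\qquad \psi(A_\alpha x)=0\quad(\alpha\in R^*)\qquad\text{for all }x\in\supp\chi .
\end{equation}

Let $X_t:\HH_R\to\HH_{R'}$ be given by Lemma~\ref{L:mirror} for $(R,v,\chi)$. Let $\widetilde X_t:\HH_{R'}\to\HH_{R_v}$ be given by the same lemma for $(R',b,\psi)$. Define the contractions
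\[
Y_t=\mathscr{F}_{R_v}^{-1}\widetilde X_t\mathscr{F}_{R'},\qquad U_t=Y_tX_t .
\]
We mark the momenta of $R_v$ by a superscript $v$. By (D2), $Y_t$ intertwines the momenta and the reflections of $R_v$ exactly, and
\begin{equation}\label{Y}
\|Y_tf\|=\|\psi(p'/t)f\|,\qquad \|Y_t^*h\|=\|\psi(p^v/t)h\|,\qquad \|x_jY_t-Y_tx_j\|\le C/t .
\end{equation}
Thus $U_t$ commutes with $s_\alpha$ for $\alpha\in R_v$, and
\begin{equation}\label{Kj}
B_j=\pi_j^vU_t-U_t\pi_j\quad\text{satisfies}\quad\|B_j\|\le C/t .
\end{equation}

Let $u$ be a Schwartz function. For $f=X_tu$, Lemma~\ref{L:mirror} gives $\|\pi_j'f\|\le C\|u\|_1$, and \eqref{supp} gives $\psi(Fx/2t)f=f$. Lemma~\ref{L:cut}, applied to $R'$ with $A=F/2$, yields
\begin{equation}\label{lower}
\|U_tu\|\ge\|\chi(x/t)u\|-\frac Ct\|u\|_1 .
\end{equation}
Now take $\alpha\in R^*$ and $f=X_ts_\alpha u$. By (D1),
\[
\ip{\xi}{p-A_\alpha x}\,s_\alpha=s_\alpha\ip{s_\alpha\xi}{\pi},
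\]
so $\|(p'_j-(A_\alpha x)_j)f\|\le C\|u\|_1$. This time \eqref{supp} gives $\psi(A_\alpha x/t)f=0$, and Lemma~\ref{L:cut} with $A=A_\alpha$ yields
\begin{equation}\label{offres}
\|U_ts_\alpha u\|\le\frac Ct\|u\|_1\qquad(\alpha\in R^*).
\end{equation}
This estimate disposes of the reflection terms in the Zeeman energy, although they do not decay at infinity.

For Schwartz functions $u$ and $h$ we have
\[
\ip{(H_vU_t-U_tH)u}{h}=\frac12\sum_j\Bigl(\ip{B_ju}{\pi_j^vh}+\ip{B_j\pi_ju}{h}\Bigr)
-\sum_{\alpha\in R_+\cap R^*}\ip{M_\alpha U_ts_\alpha u}{h}.
\]
By \eqref{Kj}, \eqref{offres} and \eqref{graph}, its modulus is at most $Ct^{-1}\|(H+\mu)u\|\,\|(H_v+\mu)h\|$. The vectors $(H+\mu)u$ and $(H_v+\mu)h$ range over dense sets, and therefore
\begin{equation}\label{res}
\|G_vU_t-U_tG\|\le C/t .
\end{equation}

\subsection{The essential spectrum}
\emph{First inclusion.} Suppose that $E\in\ess H$ lies in none of the sets $\spec H_v$, and put $z=(E+\mu)^{-1}$. By Weyl's criterion there are Schwartz functions $u_m$ with $\|u_m\|=1$, $u_m\rightharpoonup0$ and $(H-E)u_m\to0$. Then $\|u_m\|_1$ is bounded and $y_m=(G-z)u_m\to0$. Since $G_v-z$ is invertible, \eqref{res} gives
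\[
\|U_tu_m\|\le C\|(G_v-z)U_tu_m\|\le C\bigl(\|\chi(x/t)y_m\|+t^{-1}\bigr).
\]
Together with \eqref{lower}, this shows that
\begin{equation}\label{local}
\|\chi(x/t)u_m\|\le C\bigl(\|\chi(x/t)y_m\|+t^{-1}\bigr).
\end{equation}
Choose finitely many vectors $v$ such that the sets on which their cutoffs equal $1$ cover the annulus $1\le r\le2$. Square \eqref{local}, and sum over these $v$ and over $t=2^j$ with $j\ge j_0$. Each cutoff has compact support away from the origin, so $\sum_j\chi(2^{-j}x)^2$ is bounded. We obtain
\[
\|1_{\{r\ge2^{j_0}\}}u_m\|^2\le C\bigl(\|y_m\|^2+4^{-j_0}\bigr),
\]
with $C$ independent of $m$ and $j_0$.

On the other hand, let $\phi\in C_c^\infty(\R^d)$. By \eqref{leib}, the sequences $p_j\phi u_m$ and $x_j\phi u_m$ are bounded. The oscillator has compact resolvent and $u_m\rightharpoonup0$, so $\phi u_m\to0$ in norm. Letting $m\to\infty$ gives $1\le C4^{-j_0}$ for every $j_0$, a contradiction.

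\emph{Second inclusion.} Let $E\in\spec H_v$ and $z=(E+\mu)^{-1}$. All reflections of $R_v$ fix $v$ and $b$. Hence the magnetic translation
\[
(\tau_tf)(x)=e^{it\ip{b}{x}}f(x-tv)
\]
is unitary on $\HH_{R_v}$, commutes with these reflections, and satisfies $\tau_t^{-1}x\tau_t=x+tv$ and $\tau_t^{-1}p^v\tau_t=p^v+tb$. It therefore commutes with $\pi^v$ and with $H_v$.

Given $\varepsilon>0$, choose a Schwartz function $f$ with $\|f\|=1$ and $\|(G_v-z)f\|\le\varepsilon$. Put
\[
h_t=Y_t^*\tau_tf,\qquad u_t=X_t^*h_t=U_t^*\tau_tf .
\]
By \eqref{Y},
\[
\|h_t\|=\|\psi(b+p^v/t)f\|\longrightarrow1,\qquad \|(x_j-tv_j)h_t\|\le\|x_jf\|+C/t .
\]
As $\chi=1$ near $v$, the second bound gives $\|(1-\chi(x/t))h_t\|=O(1/t)$. Hence $\|u_t\|\to1$. Also $u_t\rightharpoonup0$, because $u_t$ is supported in $t\supp\chi$. The adjoint of \eqref{res} gives $\|(G-z)u_t\|\le\varepsilon+C/t$. Since $\varepsilon$ is arbitrary, $z\in\ess G$, that is, $E\in\ess H$. We have proved our main result.

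\begin{theorem}\label{T:ess}
For every dimension, finite reflection group, parameters $\nu_\alpha\ge0$ and uniform field $F$, each operator of the form \eqref{class} satisfies
\[
\ess H=\bigcup_{v\ne0}\spec H_v .
\]
In particular, this holds for the Dunkl--Pauli Hamiltonian \eqref{H} with any $g$.
\end{theorem}

If $v$ lies on no mirror, $H_v$ is the undeformed Hamiltonian. The whole ordinary Pauli spectrum is therefore always contained in $\ess H$. When $\det F=0$ and $g=2$, that spectrum is $[0,\infty)$, because the particle moves freely along $\ker F$. Since $H\ge0$, we then have $\spec H=[0,\infty)$. This covers every odd dimension, including the tetrahedral, octahedral and icosahedral groups in $\R^3$ with any field direction.

\section{$\mathfrak{su}(1,1)$ structure and Landau levels: Case of an isotropic field}
Let $d=2n$ and $F=\omega J$, where $\omega>0$ and $J^2=-1$. All cyclotron frequencies then equal $\omega$. We assume no compatibility between $J$ and the mirrors. The algebraic structures used here are those of \cite{Heckman,CDDO}, read in the oscillator representation, and we include the short derivations.

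Define $\mathcal{L}=\sum_j(Jx)_jp_j$ and
\[
K_0=-\frac{\Delta}{2\omega}+\frac{\omega r^2}8,\qquad
K_\pm=-\frac{\Delta}{2\omega}-\frac{\omega r^2}8\pm\frac12(\mathcal{E}+\gamma+n).
\]
Under $\mathscr{B}$, the operators $K_0$, $K_+$, $K_-$ correspond to $\frac12(\mathcal{E}+\gamma+n)$, $-\frac12r^2$, $-\frac12\Delta$. They satisfy
\[
[K_0,K_\pm]=\pm K_\pm,\qquad [K_-,K_+]=2K_0 .
\]
By \eqref{leib}, $[D_j,x_l]$ is symmetric in $j$ and $l$, so $\sum_j[p_j,(Jx)_j]=0$. Expanding $\pi^2$ then gives
\begin{equation}\label{split}
H=\omega(K_0+\mathcal{M}),\qquad \mathcal{M}=-\frac12\mathcal{L}+\frac{g}{4\omega}Z .
\end{equation}
The operator $\mathcal{L}$ commutes with $\mathcal{E}$. It commutes with radial multipliers and with $\Delta$, because $\ip{Jx}{x}=0$ and $\sum J_{jl}D_jD_l=0$. The reflections have the same properties. Thus $\mathcal{M}$ commutes with $\mathfrak{su}(1,1)$ and restricts to a Hermitian matrix on each space $\mathcal{H}_N\otimes S$.

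In each of these spaces choose an orthogonal eigenbasis, $\mathcal{M}Y=\lambda Y$, normalized by $\|e^{-\omega r^2/4}Y\|=1$. Then $e^{-\omega r^2/4}Y$ is a lowest-weight vector with Bargmann index
\[
k=\tfrac12(N+\gamma+n).
\]
Applying $K_+^{n_r}$, $n_r\in\N_0$, and using (D4), we obtain a complete orthonormal eigenbasis and its energies:
\begin{equation}\label{basis}
\Psi_{n_r,Y}=\sqrt{\frac{n_r!\,\Gamma(2k)}{\Gamma(n_r+2k)}}\;L_{n_r}^{(2k-1)}\Bigl(\frac{\omega r^2}2\Bigr)e^{-\omega r^2/4}\,Y,
\qquad E=\omega(n_r+k+\lambda).
\end{equation}
For $n=1$ and $N=2\ell$, the index $k$ and the radial factor are those of \cite{SLB}.

\subsection{$\mathrm{SU}(1,1)$ coherent states and their time evolution}
For $|\zeta|<1$, the Laguerre generating function sums the Perelomov series \cite{Perelomov} to
\[
\Psi_\zeta=(1-|\zeta|^2)^k\sum_{j\ge0}\sqrt{\frac{\Gamma(j+2k)}{j!\,\Gamma(2k)}}\,\zeta^j\Psi_{j,Y}
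=\frac{(1-|\zeta|^2)^k}{(1-\zeta)^{2k}}\exp\Bigl(-\frac{\omega r^2}4\,\frac{1+\zeta}{1-\zeta}\Bigr)Y .
\]
By \eqref{basis} and a Gaussian integration,
\[
e^{-itH}\Psi_\zeta=e^{-i\omega(k+\lambda)t}\,\Psi_{\zeta e^{-i\omega t}},\qquad
\langle r^2\rangle_t=\frac{4k}{\omega}\,\frac{|1-\zeta e^{-i\omega t}|^2}{1-|\zeta|^2}.
\]
The radial oscillation found in \cite{SLB} thus occurs for every reflection group, always at the cyclotron frequency.

\subsection{Zero modes and the spectral gap}
Equation~\eqref{basis} shows that $H$ has pure point spectrum. It does not exclude eigenvalues that fill intervals densely or accumulate at zero. To settle this we use Theorem~\ref{T:ess}.

Choose an orthonormal basis with $Je_{2j-1}=e_{2j}$, and put
\[
z_j=\frac{x_{2j-1}+ix_{2j}}{\sqrt2},\qquad \bar D_j=\frac{D_{2j-1}+iD_{2j}}{\sqrt2},\qquad
\theta_j=-\frac i2(\sigma_{2j-1}-i\sigma_{2j}).
\]
The $\theta_j$ are fermionic creation operators, and they identify $S$ with the exterior algebra of $\mathbb{C}^n$. Its degree operator is $q=\sum\theta_j\theta_j^\dagger$, and the first term of \eqref{Z} equals $\omega(2q-n)$. In particular, $q$ does not depend on the adapted basis. The vectors $\alpha/\sqrt2$ and $J\alpha/\sqrt2$ can be taken as the first two vectors of such a basis, so $\sigma(\alpha)\sigma(J\alpha)$ commutes with $q$. The restriction of $H$ to spinors of degree $q\ge1$ is therefore again of the form \eqref{class}.

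\emph{Reduction of the dimension.} For $v\ne0$, the space $\Pi=\{v,Jv\}^\perp$ is a complex hyperplane, and $R_v=R\cap\Pi$. Every complex hyperplane arises in this way. Let $H^\Pi$ be the Dunkl--Pauli Hamiltonian of $R\cap\Pi$ on $\Pi$, with $H^\Pi=0$ if $n=1$. In a basis adapted to $\Pi\oplus\Pi^\perp$,
\begin{equation}\label{tensor}
H_v=H^\Pi\otimes1+1\otimes H^{\perp},
\end{equation}
where $H^\perp$ is the ordinary planar Pauli Hamiltonian. Its levels are $\omega(\N_0+\frac12-\frac g4)$ in degree $0$ and $\omega(\N_0+\frac12+\frac g4)$ in degree $1$. Theorem~\ref{T:ess} becomes
\begin{equation}\label{rec}
\ess H=\bigcup_{\Pi}\ \bigcup_{\pm}\Bigl[\spec H^\Pi+\omega\Bigl(\N_0+\frac12\pm\frac g4\Bigr)\Bigr].
\end{equation}
Only finitely many different sets occur on the right, and a discrete spectrum is countable. By induction on $n$, the set $\spec H$ is countable.

\emph{Zero modes.} Now let $g=2$. Since $\pi_{2j-1}+i\pi_{2j}=-i\sqrt\omega\,(a_{2j-1}+ia_{2j})$, the map $\mathscr{B}$ transforms $\sigma\cdot\pi$ into $\sqrt{2\omega}\,(Q+Q^\dagger)$, where
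\[
Q=\sum_j\theta_j\bar D_j,\qquad Q^\dagger=\sum_j\theta_j^\dagger\bar z_j,\qquad Q^2=0 .
\]
In this picture
\begin{equation}\label{susy}
H=\omega(QQ^\dagger+Q^\dagger Q),
\end{equation}
which preserves both the polynomial degree and $q$. It suffices to find the solutions of $Qu=Q^\dagger u=0$ that are homogeneous in both degrees. By (D3), $Q=V_\nu\bar\partial V_\nu^{-1}$, where $\bar\partial=\sum\theta_j\partial/\partial\bar z_j$.

If $q\ge1$, the polynomial Poincar\'e lemma in the variables $\bar z_j$ gives $u=Qu'$. Then $[u,u]=[u',Q^\dagger u]=0$, so there is no zero mode of positive degree. If $q=0$, the solutions are $u=V_\nu h$ with $h$ a holomorphic polynomial. They satisfy $\Delta u=V_\nu(\sum\partial_j^2h)=0$, so $\mathscr{B}$ only rescales them and multiplies them by the Gaussian.

\emph{The gap.} Let $\delta(H)$ be the bottom of the spectrum of $H$ on spinors of degree $q\ge1$, with $\delta=\infty$ for $n=0$. We show by induction on $n$ that $\delta(H)>0$. In \eqref{tensor} both terms are nonnegative. Each bihomogeneous component of a spinor of positive degree has positive degree along $\Pi$, or has degree one along $\Pi^\perp$. On such spinors,
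\[
H_v\ge\min\{\delta(H^\Pi),\omega\}>0 .
\]
By Theorem~\ref{T:ess}, zero is not in the essential spectrum of $H$ restricted to $q\ge1$. We have just seen that it is not an eigenvalue there either. Hence $\delta(H)>0$.

Finally, let $u$ be an eigenvector of degree $0$ with energy $E>0$. By \eqref{susy}, $Qu$ is a nonzero eigenvector of degree $1$ with the same energy, so $E\ge\delta(H)$. We have proved the following.

\begin{theorem}\label{T:gap}
Let $F=\omega J$ on $\R^{2n}$, with any finite reflection group and $\nu_\alpha\ge0$.
\begin{enumerate}
\item For every $g$, the Hamiltonian has the eigenbasis \eqref{basis}. Its spectrum is countable, and its essential spectrum is given by \eqref{rec}.
\item For $g=2$, its kernel is the closed span of the spinors of degree zero
\[
e^{-\omega r^2/4}\,(V_\nu h)(x),\qquad h\in\mathbb{C}[z_1,\dots,z_n].
\]
\item For $g=2$, there is $\delta>0$ such that $\spec H\subset\{0\}\cup[\delta,\infty)$.
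\end{enumerate}
\end{theorem}

There are $\binom{N+n-1}{n-1}$ independent zero modes of polynomial degree $N$, whatever the deformation. For $\nu=0$ they reduce to the usual holomorphic zero modes of the Pauli operator \cite{AC}.

\section{Explicit spectra: Cases $d=2$ and $d=4$}
\subsection{Case $d=2$: all dihedral groups}
Let $m_s=\pm1$ be the eigenvalue of $\sigma_3$, and put $\beta=gm_s/2$. Equation~\eqref{split} gives
\[
\mathcal{M}=-\tfrac12\beta-\tfrac12(\mathcal{L}+\beta\Omega).
\]
For $N=0$ we have $\mathcal{L}=0$ and $\Omega=\gamma$. For $N\ge1$, (D3) shows that $\mathcal{H}_N$ has the basis $u_+=V_\nu z^N$, $u_-=V_\nu\bar z^N$. Such dihedral harmonics go back to \cite{Dunkl89}; see also \cite{CDDO}.

If the mirror $\alpha^\perp$ makes the angle $\varphi_\alpha$ with the first axis, then $s_\alpha z=e^{2i\varphi_\alpha}\bar z$. Hence
\[
\Omega u_+=\varrho_Nu_-,\qquad \Omega u_-=\bar\varrho_Nu_+,\qquad
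\varrho_N=\sum_{\alpha\in R_+}\nu_\alpha e^{2iN\varphi_\alpha}.
\]
We also have $2\bar z\bar D=\mathcal{E}+\gamma-\Omega-\mathcal{L}$ and $\bar Du_+=0$. This identity and its complex conjugate give $(\Omega\pm\mathcal{L})u_\pm=(N+\gamma)u_\pm$. In the basis $(u_+,u_-)$, therefore,
\begin{equation}\label{two}
\mathcal{L}+\beta\Omega=\begin{pmatrix}N+\gamma&(\beta+1)\bar\varrho_N\\(\beta-1)\varrho_N&-(N+\gamma)\end{pmatrix}.
\end{equation}
The square of this matrix is the scalar $(N+\gamma)^2+(\beta^2-1)|\varrho_N|^2$, and its trace is zero. Inserting its eigenvalues in \eqref{basis} gives the whole spectrum.

\begin{theorem}\label{T:plane}
For every planar reflection group and every $g$, the energy levels are
\begin{align*}
E_{n_r,0,m_s}&=\omega\Bigl[n_r+\frac{1+\gamma}2\Bigl(1-\frac{gm_s}2\Bigr)\Bigr],\\
E^\pm_{n_r,N,m_s}&=\omega\Bigl[n_r+\frac{N+\gamma+1}2-\frac{gm_s}4\pm\frac12\sqrt{(N+\gamma)^2+\Bigl(\frac{g^2}4-1\Bigr)|\varrho_N|^2}\ \Bigr],\quad N\ge1 .
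\end{align*}
For $g=2$ the spectrum depends on the group only through $\gamma$:
\begin{equation}\label{planar}
\spec H=\omega\N_0\ \cup\ \omega(\gamma+\N).
\end{equation}
\end{theorem}

As $N\to\infty$, the levels $E^-$ tend to the ordinary Pauli--Landau levels. This agrees with Theorem~\ref{T:ess}, since every $R_v$ is empty in the plane. For $\nu=0$ we recover the ordinary spectrum exactly.

For $\mathbb{Z}_2\times\mathbb{Z}_2$ one has $|\varrho_N|=|\nu_1+(-1)^N\nu_2|$. In this case (D1), (D3) and (D4) remain valid for $\nu_1,\nu_2>-\frac12$ \cite{Rosenblum}, so Theorem~\ref{T:plane} covers the full parameter range of \cite{Bouguerne,SLB}. At $\beta=0$, the matrix \eqref{two} reproduces their angular eigenvalues $\lambda_\pm$, with $N=2\ell$.

The energies nevertheless differ. Those papers replace the two reflections by signs $\epsilon_1,\epsilon_2$ on an eigenfunction of $\mathcal{J}_\theta=-\mathcal{L}$. But $s_\alpha\mathcal{L}=-\mathcal{L}s_\alpha$ in the plane, so an eigenfunction of $\mathcal{L}$ with nonzero eigenvalue has no definite parity under either reflection. The orbital and Zeeman terms have to be diagonalized together, as in \eqref{two}. For example, at $g=2$ and $\nu_1=\nu_2=0.4$, the formula of \cite{SLB} gives $E^{+,+}_{0,1,+1}=\omega(1+\sqrt{1.8})$, which does not belong to \eqref{planar}. Their Bargmann index and radial functions are unaffected.

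\subsection{Case $d=4$: new Landau levels and states inside the gap}
Let $g=2$ and $F=\omega J$. A complex hyperplane $\Pi$ is now a real plane. Put $\gamma_\Pi=\sum_{\alpha\in R_+\cap\Pi}\nu_\alpha$. Equations~\eqref{rec} and \eqref{planar} give
\begin{equation}\label{ess4}
\ess H=\omega\N_0\ \cup\ \bigcup_\Pi\omega(\gamma_\Pi+\N).
\end{equation}
This includes the irreducible groups $A_4$, $B_4$, $D_4$, $F_4$ and $H_4$. For generic $J$, each $\Pi$ contains at most one positive root, and the additional levels are $\omega(\nu_\alpha+\N)$.

Equations~\eqref{planar} and \eqref{ess4} might suggest that the gap in Theorem~\ref{T:gap} is always $\omega$. We now show that this is false. Let $W$ be generated by the sign changes of $x_1$ and $x_2$, both with parameter $\nu>0$. Put $\kappa=1+2\nu$, $c=\cos\vartheta$ and $s=\sin\vartheta$, with $0<\vartheta<\pi/2$, and take
\begin{equation}\label{oblique}
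Jx=(-cx_2-sx_3,\ cx_1+sx_4,\ sx_1-cx_4,\ -sx_2+cx_3).
\end{equation}
On spinors of degree zero, \eqref{susy} reads $H=\omega\Box$, where
\[
\Box=\frac12\sum_{j=1}^4\bigl(x_j+i(Jx)_j\bigr)D_j .
\]
This expression holds in any orthonormal coordinates. Consider the quadratics
\begin{align*}
f_1&=x_1^2-x_2^2,& f_2&=2ix_1x_2,& f_3&=i(x_1x_3+x_2x_4),\\
f_4&=x_1x_4-x_2x_3,& f_5&=x_3^2-x_4^2,& f_6&=2ix_3x_4,
\end{align*}
and the four linearly independent combinations
\begin{align*}
h_1&=f_1-cf_2-sf_3,& h_2&=f_2-cf_1-sf_4,\\
h_3&=f_5+sf_3-cf_6,& h_4&=f_6-sf_4-cf_5 .
\end{align*}
For $j=1,2$ we have $D_jx_j=\kappa$ and $D_jx_j^2=2x_j$, while $D_3$ and $D_4$ are ordinary derivatives. Direct substitution gives
\begin{gather*}
\Box f_1=h_1,\qquad \Box f_2=\kappa h_2,\qquad \Box f_5=h_3,\qquad \Box f_6=h_4,\\
2s\,\Box f_3=\kappa(h_3+ch_4)-(h_1+ch_2),\qquad 2s\,\Box f_4=-\kappa(h_4+ch_3)-(h_2+ch_1).
\end{gather*}
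The span of the $h_j$ is thus invariant and lies in the range of $\Box$. Since $\Box$ is Hermitian and nonnegative, its eigenvalues on this span are strictly positive. The same formulas give $2(\Box-1)h_j=\sum_l\mathsf{N}_{jl}h_l$, where
\[
\mathsf{N}=\begin{pmatrix}
1&c(1-2\kappa)&-\kappa&-c\kappa\\
-c&2\kappa-1&c\kappa&\kappa\\
-1&-c&\kappa&c(\kappa-2)\\
c&1&c(\kappa-2)&\kappa
\end{pmatrix}.
\]
Clearing the first column with the first row, we find
\[
\det\mathsf{N}=\det\begin{pmatrix}
(2\kappa-1)s^2&0&\kappa s^2\\
-2c\kappa&0&-2c\\
1+c^2(2\kappa-1)&2c(\kappa-1)&\kappa(1+c^2)
\end{pmatrix}=-4c^2s^2(\kappa-1)^3<0 .
\]
So $\mathsf{N}$ has a negative eigenvalue, and $\Box$ has an eigenvalue in $(0,1)$.

To locate it for large $\nu$, divide the last three columns of $\mathsf{N}-y$ by $\kappa$ and let $\kappa\to\infty$. The limiting determinant is affine in $y$. Its value at $y=0$ is $-4c^2s^2$, and its slope is
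\[
-\det\begin{pmatrix}2&c&1\\0&1&c\\0&c&1\end{pmatrix}=-2s^2 .
\]
Hence $\kappa^{-3}\det(\mathsf{N}-y)\to-2s^2(y+2c^2)$, which changes sign at $y=-2c^2$. An eigenvalue of $\mathsf{N}$ therefore tends to $-2c^2$, and an eigenvalue of $\Box$ tends to $1-c^2=s^2$.

\begin{theorem}\label{T:four}
For $d=4$, $g=2$ and an isotropic field, the essential spectrum is \eqref{ess4} for every reflection group. For the group $\mathbb{Z}_2\times\mathbb{Z}_2$ above and the field \eqref{oblique}, $H$ has a discrete eigenvalue in $(0,\omega)$ for every $\nu>0$, and one such eigenvalue tends to $\omega\sin^2\vartheta$ as $\nu\to\infty$. Consequently, the ratio $\delta/\omega$ in Theorem~\ref{T:gap} has no positive lower bound that is uniform in $\nu$ and $J$.
\end{theorem}

\section{Concluding Remarks}
We have described the essential spectrum of the Dunkl--Pauli Hamiltonian without separating variables. A mirror matters at infinity only when it contains both the position $v$ and the momentum $Fv/2$ of the state. This rule holds for all reflection groups, dimensions, uniform fields and $g$-factors.

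For isotropic fields the rule becomes a recursion in the dimension. Together with $\mathfrak{su}(1,1)$ symmetry and supersymmetry, it gives a countable spectrum and, at $g=2$, an isolated lowest Landau level at zero energy. The deformation adds one shifted ladder in the plane. In four dimensions it creates new essential levels and can move discrete eigenvalues arbitrarily close to zero.

Three questions remain. In dimension four and above, the individual eigenvalues are given by the finite matrices in \eqref{split}, and we have no closed formula for them. We do not know whether the gap survives for nondegenerate fields with unequal cyclotron frequencies; Theorem~\ref{T:ess} applies there, but our proof that $Q^2=0$ does not. Finally, negative parameters have been treated only for $\mathbb{Z}_2\times\mathbb{Z}_2$ in the plane.

\section*{Appendix. Self-adjointness and the cutoff estimates}
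\emph{Self-adjointness.} Use the map $\mathscr{B}$ with $\omega=1$. For $f\in\mathcal{P}_N$,
\[
\sum_j[D_jf,D_jf]=[f,(N+\gamma-\Omega)f]\le(N+2\gamma)[f,f].
\]
By adjointness, multiplication by $x_j$ has norm at most $(N+1+2\gamma)^{1/2}$ on $\mathcal{P}_N$. An operator \eqref{class} is quadratic in these operators, up to a bounded degree-preserving term. It therefore maps polynomials of degree at most $N$ to polynomials of degree at most $N+2$, with norm at most $C(N+1)$. Thus $\|H^jf\|\le C_f^{\,j}\,j!\,\|f\|$ for every polynomial $f$. By Nelson's analytic vector theorem \cite[Thm.~X.39]{RS}, $H$ is essentially self-adjoint on the range of $\mathscr{B}$. It is symmetric on the larger space of Schwartz functions, so it is essentially self-adjoint there as well.

\begin{proof}[Proof of Lemma~\ref{L:cut}]
For $y\in\R^d$ put $P=\ip{y}{p}$ and $X=\ip{y}{Ax}$. The unitary groups $e^{i\tau P}$ and $e^{i\tau X}$ preserve $\mathscr{S}$. Equation~\eqref{leib} with $h=e^{i\tau X}$ gives
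\[
\|(P-X)e^{i\tau X}f\|\le\|(P-X)f\|+C|\tau|\,|y|^2\|f\| .
\]
Insert this in the Duhamel formula
\[
e^{iP/t}f-e^{iX/t}f=i\int_0^{1/t}e^{i(1/t-\tau)P}(P-X)e^{i\tau X}f\,d\tau .
\]
The norm of the left side is then at most
\[
\frac Ct(1+|y|^2)\Bigl(\|f\|+\sum_j\|(p_j-(Ax)_j)f\|\Bigr).
\]
Now write $\psi(\xi)=\int\widehat\psi(y)e^{i\ip{y}{\xi}}dy$, using the ordinary Fourier transform. Since $\widehat\psi$ decays rapidly, integration over $y$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:mirror}]
Put $\chi_t=\chi(\cdot/t)$ and
\[
\eta=(w_R/w_{R'})^{1/2}=\prod_{\alpha\in R_+\setminus R'}|\ip{\alpha}{x}|^{\nu_\alpha}.
\]
Multiplication by $\eta$ is unitary from $\HH_R$ onto $\HH_{R'}$, and $\eta$ is smooth and positive near $\supp\chi_t$. The reflections of $R'$ fix $a$ and permute $R\setminus R'$, so they leave $\chi_t$ and $\eta$ invariant. This proves every assertion except the last estimate.

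For that estimate, \eqref{leib} and the invariance give
\[
D'_\xi(\chi_t\eta f)=\eta\Bigl[\chi_tD'_\xi+\partial_\xi\chi_t+\chi_t\sum_{\alpha\in R_+\setminus R'}\nu_\alpha\frac{\ip{\alpha}{\xi}}{\ip{\alpha}{x}}\Bigr]f .
\]
Subtracting $\chi_t\eta D_\xi f$ leaves
\[
D'_\xi X_t-X_tD_\xi=\eta\Bigl[\partial_\xi\chi_t+\chi_t\sum_{\alpha\in R_+\setminus R'}\nu_\alpha\frac{\ip{\alpha}{\xi}}{\ip{\alpha}{x}}\,s_\alpha\Bigr].
\]
Here $|\partial_\xi\chi_t|\le C/t$, and $|\ip{\alpha}{x}|\ge t/C$ on $\supp\chi_t$. Each $s_\alpha$ is unitary on $\HH_R$, so the norm of this operator is at most $C/t$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Wigner} E.~P.~Wigner, Phys. Rev. \textbf{77} (1950) 711.
\bibitem{Yang} L.~M.~Yang, Phys. Rev. \textbf{84} (1951) 788.
\bibitem{Dunkl89} C.~F.~Dunkl, Differential-difference operators associated to reflection groups, Trans. Amer. Math. Soc. \textbf{311} (1989) 167.
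\bibitem{Dunkl91} C.~F.~Dunkl, Integral kernels with reflection group invariance, Canad. J. Math. \textbf{43} (1991) 1213.
\bibitem{deJeu} M.~F.~E.~de Jeu, The Dunkl transform, Invent. Math. \textbf{113} (1993) 147.
\bibitem{Rosler98} M.~R\"osler, Generalized Hermite polynomials and the heat equation for Dunkl operators, Commun. Math. Phys. \textbf{192} (1998) 519.
\bibitem{Rosler} M.~R\"osler, Dunkl operators: theory and applications, arXiv:math/0210366.
\bibitem{Genest} V.~X.~Genest, M.~E.~H.~Ismail, L.~Vinet and A.~Zhedanov, J. Phys. A \textbf{46} (2013) 145201.
\bibitem{Mota} R.~D.~Mota, D.~Ojeda-Guill\'en, M.~Salazar-Ram\'irez and V.~D.~Granados, arXiv:2009.06406.
\bibitem{Ballesteros} A.~Ballesteros, A.~Najafizade, H.~Panahi, H.~Hassanabadi and S.-H.~Dong, arXiv:2212.13575.
\bibitem{MotaNC} R.~D.~Mota and D.~Ojeda-Guill\'en, arXiv:2610.37820.
\bibitem{KG} M.~Salazar-Ram\'irez, B.~C.~L\"utf\"uo\u{g}lu and J.~A.~Mart\'inez-Nu\~no, arXiv:2606.27589.
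\bibitem{Bouguerne} H.~Bouguerne, B.~Hamil, B.~C.~L\"utf\"uo\u{g}lu and M.~Merad, Dunkl--Pauli equation in the presence of a magnetic field, arXiv:2309.14081.
\bibitem{Benchikha} A.~Benchikha, B.~Hamil and B.~C.~L\"utf\"uo\u{g}lu, arXiv:2410.18500.
\bibitem{Tedjani} A.~Tedjani and B.~Khantoul, arXiv:2603.09364.
\bibitem{SLB} M.~Salazar Ram\'irez, B.~C.~L\"utf\"uo\u{g}lu and H.~Bouguerne, Exact solutions of the Dunkl--Pauli equation in the presence of a magnetic field from an $\mathfrak{su}(1,1)$ algebraic approach, arXiv:2609.31554.
\bibitem{Heckman} G.~J.~Heckman, A remark on the Dunkl differential-difference operators, Progr. Math. \textbf{101} (1991) 181.
\bibitem{CDDO} D.~Ciubotaru, H.~De Bie, M.~De Martino and R.~Oste, Deformations of unitary Howe dual pairs, arXiv:2009.05412.
\bibitem{HM} B.~Helffer and A.~Mohamed, Ann. Inst. Fourier \textbf{38} (1988) 95.
\bibitem{GI} V.~Georgescu and A.~Iftimovici, Localizations at infinity and essential spectrum of quantum Hamiltonians I, arXiv:math-ph/0506051.
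\bibitem{LS} Y.~Last and B.~Simon, The essential spectrum of Schr\"odinger, Jacobi, and CMV operators, J. Anal. Math. \textbf{98} (2006) 183.
\bibitem{BE} R.~Bezrukavnikov and P.~Etingof, Parabolic induction and restriction functors for rational Cherednik algebras, Selecta Math. \textbf{14} (2009) 397.
\bibitem{Junker} G.~Junker, S.-H.~Dong, P.~Sedaghatnia, W.~S.~Chung and H.~Hassanabadi, On the gauge invariance of Wigner--Dunkl quantum mechanics in the presence of a constant magnetic field, Ann. Phys. (2023).
\bibitem{Perelomov} A.~M.~Perelomov, \emph{Generalized Coherent States and Their Applications}, Springer, 1986.
\bibitem{AC} Y.~Aharonov and A.~Casher, Phys. Rev. A \textbf{19} (1979) 2461.
\bibitem{Rosenblum} M.~Rosenblum, Generalized Hermite polynomials and the Bose-like oscillator calculus, Oper. Theory Adv. Appl. \textbf{73} (1994) 369.
\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics II}, Academic Press, 1975.
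\end{thebibliography}
\end{document}
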